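\documentclass[prl,twocolumn,notitlepage,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Optimal Method for Measuring the Ratio $\mu_p G_E/G_M$ Based on the Rotation
of the Proton Spin in the $\vec e\,\vec p \to e\vec p$ Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the one-photon exchange approximation, we find the smallest statistical error with which
the ratio $R=\mu_pG_E/G_M$ can be measured in elastic $ep$ scattering at a given luminosity,
and the spin configuration that attains it. The optimum is obtained in closed form for a recoil
polarimeter of arbitrary figure of merit and needs at most two directions of the target spin.
With a perfect polarimeter one direction suffices, $R$ follows uniquely from the rotation angle
of the proton spin, and no other preparation or analysis of the four spins does better.
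For partial polarizations we find the exact optima of the $e\vec p\to\vec ep$,
$\vec ep\to e\vec p$ and $\vec e\,\vec p\to ep$ methods. For every target axis, the first of
them needs at least $(1+\varepsilon)/(1-\varepsilon)$ times the luminosity of a null measurement
of the recoil spin with the same beam, target, and polarimeter quality. In the kinematics of the
SANE experiment, the gain over the $e\vec p\to\vec ep$ method with parallel spins ranges from
about 3 to 230.
\end{abstract}

\maketitle

{\it Introduction}.---The Sachs form factors $G_E$ and $G_M$ of the proton were first separated
by means of the Rosenbluth formula \cite{Rosen},
\begin{equation}
\frac{d\sigma}{dQ^2}=\frac{4\pi\alpha^2}{Q^4}\,
\frac{E_2\cos^2(\theta_e/2)}{E_1(1+\tau)}
\Big(G_E^2+\frac{\tau}{\varepsilon}G_M^2\Big).
\label{Ros}
\end{equation}
In it $E_1$, $E_2$ and $\theta_e$ are the laboratory energies and the scattering angle of the
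electron, $\tau=Q^2/4m^2$, $m$ is the proton mass, and
$\varepsilon^{-1}=1+2(1+\tau)\tan^2(\theta_e/2)$. The electric term is small at large $Q^2$,
and for this reason several polarization methods were developed for the ratio
$R=\mu_pG_E/G_M$, where $\mu_p=2.79$.

The second method uses the process $\vec ep\to e\vec p$ \cite{AR74,ACG} and revealed the
decrease of $R$ with $Q^2$ \cite{Jones}. The third uses the beam--target asymmetry in
$\vec e\,\vec p\to ep$ \cite{Dombey,DR} and was applied by the SANE collaboration \cite{SANE}.
The fourth uses $e\vec p\to e\vec p$ with both spins along the recoil momentum \cite{GKB}.

The fifth method was proposed by Galynskii, Bystritskiy and Galynsky \cite{GBG} and developed
in \cite{GByG}. It uses $e\vec p\to\vec ep$ with the target polarized along the momentum of the
scattered electron. These papers found that the violation of the scaling $R=1$ changes the
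electron polarization by up to 70\%. Such a relative difference does not determine the error
of $R$: it becomes large, for example, wherever the polarization passes through zero.

All spin observables of the reaction are known \cite{Dombey,ARbook,RTG,Moving}. To our
knowledge, it has not been established which spin experiment measures $R$ best. The tools for
this question are the quantum Fisher information \cite{BC}, its bounds for quantum processes
\cite{FI}, and the theory of optimal design \cite{Elfving}. In scattering, the quantum Fisher
information has recently been computed for kinematic parameters in QED \cite{AZS} and for
new-physics couplings in $e^+e^-\to\tau^+\tau^-$ \cite{Choi}.

In this paper the optimization problem for $R$ is solved in the one-photon exchange
approximation. The main result is Eq.~(\ref{main}). Its value for a perfect polarimeter bounds
every possible spin experiment, and it exceeds what each of the four polarization methods gives
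even with perfect equipment. Partial polarizations are treated in
Eqs.~(\ref{Je})--(\ref{gain}).

{\it The spin basis}.---For the process $e(p_1)+p(q_1)\to e(p_2)+p(q_2)$ we use the Breit
frame,
\begin{align}
q_{1,2}&=(m\sqrt{1+\tau},0,0,\mp Q/2),\nonumber\\
p_{1,2}&=(E_B,p_\perp,0,\pm Q/2).
\end{align}
The laboratory frame is reached by a boost along $z$. This boost does not rotate the rest-frame
spins of the protons, so $z$ is also the laboratory direction of the recoil. The lepton mass
$m_0$ is neglected for now and is restored in Eq.~(\ref{mass}). The electron helicity $h=\pm1$
is then conserved, and up to phases the currents are \cite{RTG}
\begin{align}
j_p&=(2mG_E,\ iQG_M\sigma_y,\ -iQG_M\sigma_x,\ 0),\nonumber\\
j_e&=(2p_\perp,\ 2E_B,\ ihQ,\ 0),
\label{cur}
\end{align}
where the Pauli matrices act on the proton spinor.

{\it Kinematics}.---Put $(a,b,d)=(p_\perp,E_B,Q/2)\sqrt{1+\tau}/E_1$. In laboratory variables,
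\begin{equation}
b=\frac{E_1+E_2}{2E_1},\quad d=\frac{Q\sqrt{1+\tau}}{2E_1},\quad a^2=b^2-d^2 .
\label{abd}
\end{equation}
It follows that $a^2=(E_2/E_1)\cos^2(\theta_e/2)$ and
\begin{equation}
a^2:b^2:d^2=2\varepsilon:(1+\varepsilon):(1-\varepsilon).
\end{equation}
We assume $0<\varepsilon<1$ and use the notation
\begin{align}
&r=\frac{G_E}{\sqrt\tau\,G_M}=\frac{R}{\mu_p\sqrt\tau}\geqslant0,\qquad u=\sqrt{1+r^2},
\nonumber\\
&S=a^2r^2+b^2+d^2,\qquad \Delta=bu-dr .
\end{align}
A prime denotes $\partial/\partial r$ at fixed experimental settings.

{\it Cross section}.---The product of the currents (\ref{cur}) is proportional to the real
matrix
\begin{equation}
T_h=ar-ib\sigma_y-hd\sigma_x=
\begin{pmatrix} ar&-b-hd\\ b-hd&ar\end{pmatrix}.
\label{T}
\end{equation}
Let $T=T_+\oplus T_-$, and let $\rho$ be the initial spin density matrix. A measurement of the
final spins is a set of operators $\Pi_j\geqslant0$ with $\sum_j\Pi_j=1$. Outcome $j$ has the
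cross section
\begin{equation}
\frac{d\sigma_j}{dQ^2}=\frac{4\pi\alpha^2\tau G_M^2}{Q^4(1+\tau)}\,\lambda_j,\qquad
\lambda_j=\Tr(\Pi_jT\rho T^\dagger).
\label{cs}
\end{equation}
Multiplication gives
\begin{equation}
T_h^\dagger T_h=S(1+h\bm A\cdot\bm\sigma),\qquad \bm A=-\frac{2d}{S}(ar,0,b).
\label{A}
\end{equation}
The product $T_hT_h^\dagger$ has the same form with $A_z\to-A_z$. For unpolarized particles
$\sum_j\lambda_j=S$, which is Eq.~(\ref{Ros}).

A target with polarization $P_t\bm n$ thus gives an initially unpolarized electron the
longitudinal polarization $P_t\bm A\cdot\bm n$. The fifth method corresponds to
\begin{equation}
\bm n_5=\frac{E_1}{E_2}\Big(\frac{a}{\sqrt{1+\tau}},\,0,\,vb-d\Big),\quad
v=\sqrt{\frac{\tau}{1+\tau}} .
\label{n5}
\end{equation}
This choice reproduces the ultrarelativistic formula of \cite{GBG}.

{\it Measure of accuracy}.---An experiment shares its integrated luminosity $\mathcal L$, in
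known fractions $w_i$, among settings $i$. Each setting has its own $\rho$ and $\Pi_j$. The
counts in a narrow bin $\delta Q^2$ are independent Poisson variables with means
$Nw_i\lambda_{ij}$, where $N$ is $\mathcal L\,\delta Q^2$ times the prefactor in (\ref{cs}).
The factor $N$ contains $G_M$ and is unknown. Inverting the Fisher matrix of $(r,\ln N)$ gives
the Cram\'er--Rao bound
\begin{align}
&(\delta R)^2\geqslant\frac{\mu_p^2\tau}{NJ},\qquad J=\min_c\sum_iw_i\,g_i(c),
\label{J}\\
&g_i(c)=\sum_j\frac{(\lambda_{ij}'-2c\lambda_{ij})^2}{\lambda_{ij}},\nonumber
\end{align}
where $c$ is real and outcomes with $\lambda_{ij}=0$ are omitted. A likelihood fit near the true
value attains this bound at large $N$. The luminosity needed for a given error is therefore
proportional to $1/J$. We call $J$ the information.

Three standard properties will be used.

(i) For every $c$ one has $J\leqslant\max_ig_i(c)$. Each term of $g$ is convex and homogeneous
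in $(\lambda_j,\lambda_j')$, so mixing initial states or merging outcomes cannot increase $g$.

(ii) Let $D=T'-cT$. Then $\lambda_j'-2c\lambda_j=2\,{\rm Re}\Tr(\Pi_jD\rho T^\dagger)$, and the
Cauchy--Schwarz inequality gives, as in \cite{BC,FI},
\begin{equation}
g(c)\leqslant4\Tr(D\rho D^\dagger)\leqslant4\|D\|^2 .
\label{CS}
\end{equation}

(iii) Let $\lambda=\sum_j\lambda_j$, and let $F$ be the Fisher information of the probabilities
$\lambda_j/\lambda$. Then
\begin{equation}
g(c)=(\lambda'-2c\lambda)^2/\lambda+\lambda F .
\label{split}
\end{equation}

We describe a recoil polarimeter by its figure of merit $k$. This is the largest Fisher
information per incident proton that it gives on the angle through which the spin of a fully
polarized proton is turned. Protons whose analysis fails count as one more outcome. We assume
that the polarimeter can be oriented relative to the spin so that this value is reached. Always
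$0\leqslant k\leqslant1$ \cite{BC}. A left--right analyzer with efficiency $\eta$ and analyzing
power $\mathcal A$ has $k=\eta\mathcal A^2$.

{\it The optimal experiment}.---Consider all experiments in which the initial spin state is
arbitrary, the recoil polarimeter has figure of merit $k$, and at most the helicity of the final
electron is observed. The maximum of $J$ over these experiments is
\begin{equation}
J_*(k)=\begin{cases}
\dfrac{4a^2(d^2+ka^2)}{b^2+(1-k)a^2r^2},& k\leqslant k_0,\\[4mm]
\dfrac{4ka^4}{\Delta^2},& k\geqslant k_0,
\end{cases}
\label{main}
\end{equation}
where $k_0=d\Delta/(a^2r)$, with $k_0=\infty$ at $r=0$. The second case occurs only if
$k_0\leqslant1$. This is equivalent to $br\geqslant du$, and hence to $ar\geqslant d$.

To prove (\ref{main}), we first reduce the problem to a circle. By (i) it is enough to bound $g$
for a definite helicity and a pure proton state $\psi$ with spin direction $\bm n$. Since
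$T_-=\sigma_yT_+\sigma_y$, we take $h=+1$. Then
\[
\lambda=S-2d(ar\,n_x+b\,n_z)>0 .
\]
The final spinor is $\varphi=T_+\psi$, and $\varphi'=a\psi$. As $r$ varies, its spin direction
moves with angular speed $2|\det(\varphi,\varphi')|/\lambda$. From (\ref{T}),
\[
|\det(\psi,\varphi)|=|(b-d)\psi_1^2+(b+d)\psi_2^2|\leqslant b-dn_z,
\]
with equality for real $\psi$. Hence (\ref{split}) gives
\begin{equation}
g(c)\leqslant\frac{(\lambda'-2c\lambda)^2+4ka^2(b-dn_z)^2}{\lambda}.
\label{gb}
\end{equation}
The right side is a convex function of $(n_x,n_z)$ in the unit disk. Its maximum is therefore
reached at some $\bm n=(\sin\beta,0,\cos\beta)$. For such directions $\psi$ is real, and
(\ref{gb}) is an equality when the polarimeter is properly oriented.

Introduce the plane vectors
\begin{equation}
\bm t=(ar-d\sin\beta,\ b-d\cos\beta),\qquad \bm\zeta=\bm t/\bm t^2 .
\label{t}
\end{equation}
Here $t_1$ and $t_2$ are the components of $\varphi$ along $\psi$ and $(-\psi_2,\psi_1)$, so that
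$\lambda=\bm t^2$ and $\lambda'=2at_1$. As $\beta$ varies, $\bm\zeta$ runs over the circle
\begin{equation}
\Gamma(\bm\zeta)\equiv a^2u^2\bm\zeta^2-2(ar\zeta_1+b\zeta_2)+1=0,
\label{circ}
\end{equation}
and
\begin{equation}
g(c)=4\big[(a\zeta_1-c)^2+ka^2\zeta_2^2\big]/\bm\zeta^2 .
\label{gz}
\end{equation}

Now put $l=1-k$, $W=b^2+la^2r^2$, $c_k=la^2r/W$, and
\[
f_k=\frac{a^2(d^2+ka^2)}{W}=a^2-\frac{la^4u^2}{W}.
\]
Expanding both sides, one verifies the identity
\begin{align}
&f_k\bm\zeta^2-(a\zeta_1-c_k)^2-ka^2\zeta_2^2\nonumber\\
&\qquad=la^2\Big(\zeta_2-\frac bW\Big)^2-\frac{la^2}{W}\,\Gamma(\bm\zeta).
\label{sos}
\end{align}
On the circle its right side is nonnegative. Thus $g(c_k)\leqslant4f_k$ for every setting, and
$J\leqslant4f_k$. Equality in the first bound holds where the circle meets the line
$\zeta_2=b/W$, that is, at the solutions $\beta_\pm$ of
\begin{equation}
W(b-d\cos\beta)=b\,[S-2d(ar\sin\beta+b\cos\beta)].
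\label{betapm}
\end{equation}

At the point $\bm\zeta_*=(c_k/a,\,b/W)$ of this line,
\[
W^2\,\Gamma(\bm\zeta_*)=a^2r^2(a^2k^2+2d^2k-d^2)-b^2d^2 .
\]
This is negative for $0\leqslant k<k_0$ and vanishes at $k=k_0$. For $k<k_0$ the point
$\bm\zeta_*$ therefore lies inside the circle. Equation (\ref{betapm}) then has two solutions,
and $a\zeta_1-c_k$ has opposite signs at them. We can choose the luminosity fractions $w_\pm>0$
so that
\begin{equation}
\sum_\pm w_\pm\,(a\zeta_{1\pm}-c_k)/\bm\zeta_\pm^2=0 .
\label{w}
\end{equation}
By (\ref{gz}), this is the condition that the minimum in (\ref{J}) lies at $c=c_k$. Hence
$J=4f_k$, which proves the first case of (\ref{main}).

Let now $k_0\leqslant k\leqslant1$. The unit vector
\begin{equation}
\bm e=(\sin\beta_0,\cos\beta_0)=(a,\ du-br)/\Delta
\label{beta0}
\end{equation}
satisfies $\bm e\cdot(ar,b)=d$. By (\ref{t}), $\bm e\cdot\bm t\geqslant0$, with equality at
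$\beta=\beta_0$. Since $t_2>0$, this means $t_1/t_2\geqslant(br-du)/a\geqslant0$, and so
\[
\zeta_2^2/\bm\zeta^2=t_2^2/\bm t^2\leqslant a^2/\Delta^2 .
\]
At $k=k_0$ one has $d^2+k_0a^2=bdu/r$ and $W=bu\Delta$, so that $f_{k_0}=k_0a^4/\Delta^2$.
Applying (\ref{sos}) at $k_0$ to (\ref{gz}), we get
\[
g(c_{k_0})\leqslant4f_{k_0}+4(k-k_0)\frac{a^4}{\Delta^2}=\frac{4ka^4}{\Delta^2}.
\]
On the other hand, a single setting gives
\begin{equation}
J=4ka^2t_2^2/\bm t^2,
\label{single}
\end{equation}
which equals $4ka^4/\Delta^2$ at $\beta=\beta_0$. This completes the proof of (\ref{main}).

For $k=1$ one setting always suffices. It is (\ref{beta0}) if $ar\geqslant d$. If $ar\leqslant d$
it is $\sin\beta=ar/d$, for which $t_1=0$ and the scattering exactly reverses the proton spin.
For any $\beta$ the recoil spin has a direction $(\sin\beta_f,0,\cos\beta_f)$ with
$\cot[(\beta_f-\beta)/2]=t_1/t_2$. Therefore
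\begin{equation}
R=\frac{\mu_p\sqrt\tau}{a}\Big[d\sin\beta+(b-d\cos\beta)\cot\frac{\beta_f-\beta}{2}\Big].
\label{R}
\end{equation}
Unlike the quadratic equation of \cite{GBG}, this relation gives a single value of $R$.

{\it The limit of accuracy}.---For $k=1$ and real $\psi$, expression (\ref{gz}) equals
$4(a^2-2act_1+c^2\bm t^2)=4|D_+\psi|^2$. The matrix $D_+$ is real, so its norm is reached on a
real spinor, and $D_-=\sigma_yD_+\sigma_y$. The proof above thus shows that
$4\|D\|^2\leqslant J_*(1)$ for a suitable $c$. By (\ref{CS}),
\begin{equation}
J\leqslant J_*(1)=\begin{cases}4a^2,&ar\leqslant d,\\ 4a^4/\Delta^2,&ar\geqslant d\end{cases}
\label{limit}
\end{equation}
for {\it every} experiment. This includes transverse electron spins, entangled initial states,
and joint measurements of the two final spins.

If either the beam or the target is unpolarized, the middle term of (\ref{CS}) equals
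$4[a^2(1-cr)^2+c^2(b^2+d^2)]$. Minimizing over $c$ gives
\begin{equation}
J\leqslant J_0=4a^2(b^2+d^2)/S .
\label{J0}
\end{equation}
For $r>0$, Eq.~(\ref{single}) at $k=1$ and $\beta=\pi$ already gives
$4a^2(b+d)^2/[a^2r^2+(b+d)^2]>J_0$. The second, fourth and fifth methods therefore cannot reach
(\ref{limit}). Neither can the third, which is bounded by $J_*(0)<J_*(1)$.

If $G_E\leqslant\tau G_M$, the limit (\ref{limit}) at the highest available beam energy also
bounds any combination of energies at the same $Q^2$, including a Rosenbluth separation. To see
this, note that $D_h$ is the sum of a scaled rotation and a scaled reflection of the plane. Their
images are parallel for some vector, so
\begin{equation}
\|D\|=\sqrt{a^2(1-cr)^2+b^2c^2}+d|c| .
\label{norm}
\end{equation}
The factor $N$ does not depend on $E_1$, while $d\propto1/E_1$ and $b=1-vd$. It is enough to find
one $c$ for which (\ref{norm}) gives (\ref{limit}) at the highest energy and does not grow with
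$d$.

If $ar\leqslant d$ at the highest energy, take $c=0$; then $\|D\|=a$ decreases with $d$.
Otherwise take $c=(br-du)/(u\Delta)$, evaluated at that energy. There $1-cr=b/(u\Delta)$,
$\|D\|=a^2/\Delta$, and
\[
\Delta^2\frac{\partial\|D\|}{\partial d}=(b^2+d^2)(r-vu)-2bd(u-vr).
\]
This is negative when $r\leqslant vu$, which is the condition $G_E\leqslant\tau G_M$. The square
root in (\ref{norm}) is the geometric mean of two nonnegative linear functions of $d$. Hence
$\|D\|$ is concave in $d$ and continues to decrease at all lower energies.

The limit can also be found for $m_0\neq0$. Boosting the lepton current along $x$, with rapidity
$\chi$, from the frame where $p_\perp=0$, we have
\begin{align*}
j_e^0&=2m_0\cosh\chi-iQ\sigma_y^e\sinh\chi,\\
j_e^x&=2m_0\sinh\chi-iQ\sigma_y^e\cosh\chi,\qquad j_e^y=iQ\sigma_x^e .
\end{align*}
Here $j_e^0=KU$, where $K^2=4E_B^2-Q^2$ and $U$ is unitary. After removing $U$, which does not
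depend on $r$, the amplitude is
\[
T=ar-\omega\,\sigma_y^e\sigma_y-ib\sigma_y-d\,\hat h\sigma_x .
\]
The operator $\hat h=U^\dagger\sigma_x^e$ is a Pauli matrix that anticommutes with $\sigma_y^e$.
In place of (\ref{abd}),
\[
(a,b,d,\omega)=\frac{\sqrt{1+\tau}}{2\sqrt{E_1^2-m_0^2}}
\Big(K,\frac{4E_Bp_\perp}{K},Q,\frac{2m_0Q}{K}\Big).
\]
On the subspaces $\sigma_y^e\sigma_y=\pm1$, the amplitude is the real matrix $T_+$ of (\ref{T})
with $ar\to ar\mp\omega$. Thus
\begin{equation}
J\leqslant4\min_c\Big[\sqrt{(a|1-cr|+\omega|c|)^2+b^2c^2}+d|c|\Big]^2 .
\label{mass}
\end{equation}
This bound is sharp whenever $\det T\neq0$. For a real state in one subspace and a generic real
final basis, the first inequality in (\ref{CS}) is an equality. Since $\Tr(D\rho D^\dagger)$ is
linear in $\rho$ and convex in $c$, the minimax theorem allows the maximum over such settings to
be exchanged with the minimum over $c$. Below we again put $m_0=0$.

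{\it Partial polarizations}.---Consider experiments that involve two spins. Let $\PP$ be the
product of the two polarizations, or of the polarization and the analyzing power of a
two-outcome polarimeter. The efficiency of the polarimeter is included in $\mathcal L$. Put
$\bm B=\PP\bm A$ and $s=\sqrt{1-\bm B^2}$.

In the $e\vec p\to\vec ep$ process with target axis $\bm n$, the rates are
$S(1\pm\bm B\cdot\bm n)/2$, and
\begin{equation}
J(\bm n)=\frac{S\,(\bm B'\cdot\bm n)^2}{1-(\bm B\cdot\bm n)^2}.
\label{Jn}
\end{equation}
Several axes give the weighted mean of these values. By the Cauchy--Schwarz inequality the best
axis is $\bm n\propto\bm B'+(\bm B\cdot\bm B')\bm B/s^2$. It gives
$J_e=S[\bm B'^2+(\bm B\cdot\bm B')^2/s^2]$. With $s_1=1-2d^2/S$, Eq.~(\ref{A}) implies
$\bm A^2=1-s_1^2$ and $\bm A'^2+s_1'^2=4a^2d^2/S^2$. Hence
\begin{equation}
J_e=\frac{4\PP^2a^2d^2}{S}\Big[1-\frac{4(1-\PP^2)a^2d^2r^2}{s^2S^2}\Big].
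\label{Je}
\end{equation}
By (\ref{A}), the same value is the optimum of the second method. It is also the optimum of the
third method in its usual form, with equal luminosities for the two helicities.

Without that restriction, the exact optimum of the third method is larger:
\begin{equation}
J_{bt}=\frac{2J_e}{1+\sqrt{1-\PP^2\bm A^2}} .
\label{Jbt}
\end{equation}
Indeed, a setting has the single rate $\lambda=S(1+\bm B\cdot\bm n)$, where the helicity is
absorbed in the sign of $\bm n$. Parametrize $\bm n$ by a unit vector $\bm\nu$ through the
aberration formula
\[
\bm n=\frac{s\bm\nu_\perp+\bm\nu_\parallel-\bm B}{1-\bm B\cdot\bm\nu},
\]
with components taken relative to $\bm B$. Then $\lambda=Ss^2/(1-\bm B\cdot\bm\nu)$ and
$\lambda'/\lambda=\bm V\cdot\bm\nu/s^2+{\rm const}$. Here $\bm V=s\bm B'_\perp+\bm B'_\parallel$,
so that $S\bm V^2=s^2J_e$. With $\bm\kappa=\bm B/(1+s)$ one has
$1-\bm B\cdot\bm\nu=(1+s)(\bm\nu-\bm\kappa)^2/2$. A suitable choice of $c$ therefore gives
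\[
g(c)=\frac{2J_e}{1+s}\,
\frac{[\bm V\cdot(\bm\nu-\bm\kappa)]^2}{\bm V^2(\bm\nu-\bm\kappa)^2}\leqslant\frac{2J_e}{1+s}.
\]
Equality holds at the two ends of the chord through $\bm\kappa$ along $\bm V$. There
$\lambda'-2c\lambda$ has opposite signs, so the weights can be chosen as in (\ref{w}). This proves
(\ref{Jbt}). At $\PP=1$ it coincides with $J_*(0)$, which checks both derivations.

Finally, take the $e\vec p\to e\vec p$ process with the target polarized along $z$. Averaging
(\ref{T}) over $h$ gives the known \cite{ARbook} recoil polarization $P_t\bm\xi$, where
\begin{equation}
\bm\xi=(2abr,\ 0,\ a^2r^2-b^2-d^2)/S .
\end{equation}
The fourth method measures $\xi_z$. By the analogue of (\ref{Jn}), it yields
\begin{equation}
J_4=\PP^2J_0\,\frac{1-\xi_z^2}{1-\PP^2\xi_z^2}.
\label{J4}
\end{equation}
This reaches $J_0$ at $\PP=1$, but for every $\PP<1$ it vanishes as $r^2$ at small $r$.

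Instead, set the analyzer in the scattering plane at right angles to the expected $\bm\xi$. This
is a null measurement, so an error in $\PP$ does not shift $R$ to first order. Since
$|\bm\xi\times\bm\xi'|=2ab/S$ and $\bm\xi^2=1-4a^2d^2r^2/S^2$, we obtain
\begin{equation}
J_\perp=\frac{4\PP^2a^2b^2}{S\,\bm\xi^2}\geqslant\frac{1+\varepsilon}{1-\varepsilon}\,J_e .
\label{gain}
\end{equation}
The inequality holds for all $Q^2$, $E_1$, $R$ and $\PP$.

This choice is close to the best one for an unpolarized beam. For any target and analyzer axes
the information has the form (\ref{Jn}), and so it is at most $\PP^2$ times its value at $\PP=1$.
By (\ref{J0}) it is at most $\PP^2J_0$, whereas $J_\perp\geqslant\PP^2J_0(1+\varepsilon)/2$. At
fixed $Q^2$ and large $E_1$, both $J_e$ and $J_{bt}$ fall as $E_1^{-2}$, while
$J_\perp\to4\PP^2/(1+r^2)$.

\begin{table*}
\caption{The information $J$ at the kinematic points considered in \cite{GBG}. The columns
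$J_5=J(\bm n_5)$, $J_e$, $J_{bt}$, $J_4$ and $J_\perp$ refer to $\PP=0.70$. The last three
columns refer to full polarization. The luminosity needed for a given error of $R$ is
proportional to $1/J$.}
\label{tab}
\tabcolsep=2mm
\footnotesize
\begin{tabular}{|c|c|c|c||c|c|c|c|c||c|c|c|}
\hline
$E_1$, GeV&$Q^2$, GeV$^2$&$\varepsilon$&$P_t\bm A\cdot\bm n_5$&$J_5$&$J_e$&$J_{bt}$&$J_4$&
$J_\perp$&$J_*(0)$&$J_0$&$J_*(1)$\\ \hline
5.895&2.06&0.944&$-0.163$&0.0061&0.039&0.039&0.76&1.38&0.081&2.856&3.098\\ \hline
5.895&5.66&0.678&$-0.309$&0.089&0.140&0.150&0.044&0.73&0.341&1.779&1.791\\ \hline
4.725&2.06&0.911&$-0.197$&0.0119&0.058&0.059&0.70&1.27&0.124&2.672&2.930\\ \hline
4.725&5.66&0.474&$-0.263$&0.129&0.152&0.170&0.021&0.43&0.423&1.188&1.193\\ \hline
\end{tabular}
\end{table*}

{\it Numerical results}.---Table~\ref{tab} is obtained by direct substitution in the formulas
above. As in \cite{GBG}, we take the SANE kinematics, $P_t=0.70$, and the parametrization
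\cite{Qattan}
\[
R^{-1}=1+0.1430\,Q^2-0.0086\,Q^4+0.0072\,Q^6,
\]
with $Q^2$ in GeV$^2$. The electron polarizations in the fourth column agree with Table~II of
\cite{GBG}.

Turning the target axis from $\bm n_5$ to its best direction raises the information of the
$e\vec p\to\vec ep$ method by a factor of 1.2 to 6.4. The null measurement of the recoil spin
uses the same unpolarized beam and the same $\PP$, and it gains a factor of about 3 to 230 over
$J_5$. It also exceeds the best of the four earlier polarization methods, $\max(J_e,J_4)$, by a
factor of 1.8 to 5.3. The two-direction scheme (\ref{Jbt}) gains up to 12\% over the best usual
beam--target measurement and needs no polarimeter.

With perfect equipment the fourth method comes within 10\% of the limit (\ref{limit}) at these
points. At $Q^2=5.66$~GeV$^2$, however, it loses more than 97\% of its information when $\PP$
falls to 0.70.

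{\it Conclusion}.---We have found the largest information on $R$ that elastic $ep$ scattering
can provide per unit luminosity in the one-photon exchange approximation. It is given by
(\ref{main}) for any recoil polarimeter and is attained with the target directions
(\ref{betapm}) or (\ref{beta0}). For a perfect polarimeter, the measurement of the rotation angle
of the proton spin cannot be improved by any other spin experiment. Equation (\ref{main}) also
shows when a polarimeter is worth adding to a beam--target experiment: at small $r$ it doubles
the information when $k\simeq(1-\varepsilon)/2\varepsilon$.

The results concern statistical errors, with known polarizations and relative luminosities, and
the optimal axes must be set from a preliminary value of $R$. For a partially polarized beam and
target combined with a polarimeter, (\ref{main}) is only an upper bound. Radiative corrections
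and two-photon exchange are not included. All comparisons are made at equal luminosity. Polarized
proton targets tolerate only small beam currents \cite{SBS}, so for actual setups the quantity to
compare is $\mathcal LJ$, with the values of $\PP$ or $k$ appropriate to each.

\begin{thebibliography}{99}
\bibitem{Rosen} M.\,N.~Rosenbluth, Phys. Rev. {\bf 79}, 615 (1950).
\bibitem{AR74} A.\,I.~Akhiezer and M.\,P.~Rekalo, Sov. J. Part. Nucl. {\bf 4}, 277 (1974).
\bibitem{ACG} R.\,G.~Arnold, C.\,E.~Carlson, and F.~Gross, Phys. Rev. C {\bf 23}, 363 (1981).
\bibitem{Jones} M.\,K.~Jones {\it et al.}, Phys. Rev. Lett. {\bf 84}, 1398 (2000);
V.~Punjabi {\it et al.}, Phys. Rev. C {\bf 71}, 055202 (2005).
\bibitem{Dombey} N.~Dombey, Rev. Mod. Phys. {\bf 41}, 236 (1969).
\bibitem{DR} T.\,W.~Donnelly and A.\,S.~Raskin, Ann. Phys. {\bf 169}, 247 (1986).
\bibitem{SANE} A.~Liyanage {\it et al.}, Phys. Rev. C {\bf 101}, 035206 (2020).
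\bibitem{GKB} M.\,V.~Galynskii, E.\,A.~Kuraev, and Yu.\,M.~Bystritskiy, arXiv:0805.0233;
M.\,V.~Galynskii, JETP Lett. {\bf 109}, 1 (2019).
\bibitem{GBG} M.\,V.~Galynskii, Yu.\,M.~Bystritskiy, and V.\,M.~Galynsky, arXiv:2307.00992.
\bibitem{GByG} M.\,V.~Galynskii, V.\,V.~Bytev, and V.\,M.~Galynsky, arXiv:2408.09249.
\bibitem{ARbook} A.\,I.~Akhiezer and M.\,P.~Rekalo, {\it Electrodynamics of Hadrons}
(Naukova Dumka, Kiev, 1977).
\bibitem{RTG} M.\,P.~Rekalo and E.~Tomasi-Gustafsson, arXiv:nucl-th/0202025;
arXiv:nucl-th/0312030.
\bibitem{Moving} {\it Polarization observables for elastic electron scattering off a moving
nucleon}, arXiv:1904.04515.
\bibitem{BC} S.\,L.~Braunstein and C.\,M.~Caves, Phys. Rev. Lett. {\bf 72}, 3439 (1994).
\bibitem{FI} A.~Fujiwara and H.~Imai, J. Phys. A {\bf 41}, 255304 (2008);
B.\,M.~Escher, R.\,L.~de Matos Filho, and L.~Davidovich, Nature Phys. {\bf 7}, 406 (2011).
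\bibitem{Elfving} G.~Elfving, Ann. Math. Stat. {\bf 23}, 255 (1952).
\bibitem{AZS} P.~Asenov, W.~Zhang, and A.~Serafini, arXiv:2506.23197.
\bibitem{Choi} C.~Altomonte, K.~Kannike, N.~Koivunen, L.~Marzola, and D.~Rizzo,
arXiv:2612.28493.
\bibitem{Qattan} I.\,A.~Qattan, J.~Arrington, and A.~Alsaad, Phys. Rev. C {\bf 91}, 065203 (2015).
\bibitem{SBS} B.~Wojtsekhowski and G.~Cates, arXiv:2608.06505.
\end{thebibliography}

\end{document}
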